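\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Quantum state of the multiverse with self-interacting matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The third quantized state of the multiverse is studied for universes which contain several fluids and scalar fields with a bounded, positive potential, so that the Wheeler-DeWitt equation does not separate. For flat or open universes we prove that the kernel of the squeezed state is $Z=e^{-K/4T}Se^{-K/4T}$ with $\|S\|\le1$. Here $K$ is the frequency operator at vanishing scale factor and $T=3(1-w)/4\pi$ is fixed by the component which dominates at late times. For flat universes driven by a smooth potential, $S$ is unitary whatever the shape of the potential. On a compact field space the state is then normalizable, and the number of universes and their entanglement entropy obey optimal Planckian bounds. Exceeding the bounds with $T=1/\pi$ requires accelerating matter.
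\end{abstract}

\maketitle

\section{Introduction}

The wave function of a homogeneous universe obeys an equation of the Klein-Gordon type, with the scale factor in the place of time. It can therefore be promoted to a quantum field whose quanta are universes \cite{McGuigan,Rubakov,GS,HM}. Since the mass term of this field depends on the scale factor, the state which is empty of small (baby) universes, or \emph{void}, contains pairs of large (parent) ones.

Robles-P\'erez and Gonz\'alez-D\'{\i}az \cite{RG} described such a multiverse by means of Lewis invariants \cite{Lewis}. They solved the case of flat universes filled with one perfect fluid, found a squeezed state, and related the squeezing to accelerated expansion. They left for later work the inclusion of dynamical matter fields, which turns their oscillator into a wave equation.

That wave equation is well understood when it separates and has a single power of the scale factor as its potential. The universes are then created with a Planck spectrum \cite{HM,Zhuk,Kim1}. A curvature term together with a constant potential has been treated by WKB and matching methods \cite{IC,Campanelli}. When the potential depends on the field, infinitely many oscillators become coupled. Invariant operators have been written for such a system \cite{Kim2}, but in terms of an infinite matrix equation which was left unsolved.

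Our aim is to obtain exact properties of the state in the coupled case. We show that the Planck factors of the solvable models can always be split off from the squeezing kernel of flat or open universes. What remains is a contraction, and for flat universes driven by a scalar potential it is a unitary operator. This gives the largest squeezing that matter with a given range of equations of state can produce, and a sum rule which does not depend on the potential. These results involve no slow-roll, semiclassical or weak coupling approximation.

Some caveats should be stated at the outset. The third quantized field is free, as in the models just quoted. The potentials are bounded, and the one which dominates at late times is bounded away from zero. This includes an axion with a positive cosmological constant, but not a quadratic potential. We also need a gap in the frequencies at $a=0$, because a zero mode has no vacuum state. For closed universes we obtain results only in separable or truncated models.

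The paper is arranged as follows. Section II defines the model and constructs the squeezing kernel. Its factorization is proved in Sec.~III. In Sec.~IV we derive the consequences for the density matrix and return to the oscillator of Ref.~\cite{RG}. Section V compares the results with earlier work, and Sec.~VI concludes.

\section{The third quantization formalism}

\subsection{Universes with fluids and scalar fields}

Let us consider a Friedmann space-time with scale factor $a=e^\alpha$ and curvature index $\kappa$. It contains scalar fields $\varphi$, with values in a complete Riemannian manifold $\mathcal M$ and potential $\mathcal V$, and fluids with constant equation of state parameters $w_i<1$. With $\hbar=1$ and positive constants absorbed, the Wheeler-DeWitt equation in the ordering of Refs.~\cite{HM,Campanelli} reads
\begin{multline}\label{wdw}
\Big[\partial_\alpha^2-\Delta_{\mathcal M}+m^2+e^{6\alpha}\mathcal V(\varphi)-\kappa e^{4\alpha}\\
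+\sum_i\rho_i\,e^{3(1-w_i)\alpha}\Big]\phi=0 .
\end{multline}
The constant $m>0$ may be as small as we wish. It can come from a stiff fluid, from the conserved momentum of a free massless field, or from the shear of a Bianchi I geometry.

We regard $\phi(\alpha)$ as a vector of $L^2(\mathcal M)$, set $K=(-\Delta_{\mathcal M}+m^2)^{1/2}$, and write
\begin{equation}\label{eq}
\ddot\phi+A\phi=0,\quad A=K^2+U,\quad U=\sum_{j=1}^n e^{2q_j\alpha}V_j .
\end{equation}
A component with parameter $w$ has $q=3(1-w)/2$. Thus $q=1,\frac32,2,3$ for radiation, dust, curvature and potential energy, respectively. We assume throughout that $K$ and the $V_j$ are real self-adjoint operators, that the $V_j$ are bounded, and that
\begin{equation}\label{hyp}
\begin{gathered}
0<q_1<\dots<q_n\equiv Q,\\
K\ge m>0,\qquad V\equiv V_n\ge v>0 .
\end{gathered}
\end{equation}
These operators need not commute. The scalar product $\langle\,,\rangle$ is antilinear in its first entry, $|f|$ is the norm of a vector, and $f^Tg\equiv\langle\bar f,g\rangle$.

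\subsection{Baby and parent representations}

For small universes the natural variables are
\begin{equation}
\zeta_\pm=\tfrac1{\sqrt2}\big(K^{1/2}\phi\mp iK^{-1/2}\dot\phi\big),
\end{equation}
which satisfy
\begin{equation}\label{zeta}
\dot\zeta_\pm=\pm iK\zeta_\pm\pm\tfrac i2K^{-1/2}UK^{-1/2}(\zeta_++\zeta_-).
\end{equation}
Since $\|U\|$ is integrable at $-\infty$, the Dyson series converges in norm. The solutions are therefore in one-to-one correspondence with the pairs $(f,g)$ defined by
\begin{equation}\label{in}
\zeta_+\simeq e^{iK\alpha}f,\qquad \zeta_-\simeq e^{-iK\alpha}g\qquad(\alpha\to-\infty).
\end{equation}
Upon quantization $g$ and $f$ become the annihilation and creation operators of baby universes, $b$ and $b^\dag$.

For large universes let $t=e^{Q\alpha}$. Beyond some $\alpha_0$ we have $A\ge vt^2/2$, and we can define
\begin{equation}
z_\pm=\tfrac1{\sqrt2}\big(\Omega^{1/2}\phi\mp i\Omega^{-1/2}\dot\phi\big),\qquad\Omega=A^{1/2}.
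\end{equation}
The conserved flux is
\begin{equation}\label{flux}
J=2\,{\rm Im}\langle\phi,\dot\phi\rangle=|\zeta_+|^2-|\zeta_-|^2=|z_+|^2-|z_-|^2 .
\end{equation}
We call $\phi$ a \emph{parent mode} if $z_-\to0$ as $\alpha\to+\infty$. This is the usual adiabatic condition. As the modes are coupled, we must first show that it defines a representation.

We use the formula, valid for $0<|s|<1$ and for $A,B$ with a positive lower bound and a bounded difference,
\begin{equation}\label{power}
A^s-B^s=\frac{\sin\pi s}{\pi}\int_0^\infty\! dy\,y^s\frac1{A+y}(A-B)\frac1{B+y}.
\end{equation}
It shows that $\Omega^{1/2}-K^{1/2}$ is bounded, so the change from $\zeta_\pm$ to $z_\pm$ is bounded and has a bounded inverse. Since $\dot A$ and $\ddot A$ are $O(t^2)$, it also shows that the first two derivatives of $A^s$ are $O(t^{2s})$ in norm. Hence $D=(\partial_\alpha\Omega^{1/2})\Omega^{-1/2}$ and $\dot D$ are $O(1)$, and $\dot\Omega=O(t)$. With $D_{s,a}=(D\pm D^\dag)/2$, Eq.~(\ref{eq}) becomes
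\begin{equation}\label{z}
\dot z_\pm=(\pm i\Omega+D_a)z_\pm+D_sz_\mp .
\end{equation}
(We compute with data in the domain of $K$ and extend the results by continuity.)

The last term does not decay, but it can be removed. The operator
\begin{equation}
X=\int_0^\infty dy\,e^{-y\Omega}D_se^{-y\Omega}
\end{equation}
solves $\Omega X+X\Omega=D_s$. Its derivative solves the same equation with right-hand side $\dot D_s-\dot\Omega X-X\dot\Omega$. Both $X$ and $\dot X$ are thus $O(1/t)$, and $\tilde z_\pm=z_\pm\mp iXz_\mp$ satisfy
\begin{equation}
\partial_\alpha\tilde z_\pm=(\pm i\Omega+D_a)\tilde z_\pm+O(1/t)\,\tilde z .
\end{equation}
The first term generates a unitary evolution of each component, and the remainder is integrable. In the corresponding interaction picture the propagator converges in norm as $\alpha\to\infty$, with an error $O(1/t)$, to an invertible operator.

The map $\mathcal T$ from the limiting values of $(z_+,z_-)$ in that picture to $(f,g)$ is then bounded and invertible, and it preserves the flux. Its blocks consequently obey
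\begin{equation}
\mathcal T_{11}^\dag\mathcal T_{11}=1+\mathcal T_{21}^\dag\mathcal T_{21},\qquad
\mathcal T_{11}\mathcal T_{11}^\dag=1+\mathcal T_{12}\mathcal T_{12}^\dag ,
\end{equation}
so that $\mathcal T_{11}$ is invertible with $\|\mathcal T_{11}^{-1}\|\le1$. The parent modes are exactly the solutions with
\begin{equation}\label{Z}
g=Zf,\qquad Z=\mathcal T_{21}\mathcal T_{11}^{-1},\qquad\|Z\|<1 .
\end{equation}
The Wronskian of two solutions is constant,
\begin{align}\label{wr}
\phi_1^T\dot\phi_2-\dot\phi_1^T\phi_2&=i(g_1^Tf_2-f_1^Tg_2)\nonumber\\
&=i(z_{1-}^Tz_{2+}-z_{1+}^Tz_{2-}).
\end{align}
It vanishes for two parent modes, whence $Z^T=Z$. Taking for $\phi_1$ a parent mode and for $\phi_2$ the field operator, we see that the annihilation operators of parent universes are the linear combinations of $b-Zb^\dag$. Thus $Z$ is the squeezing kernel,
\begin{equation}\label{state}
|0,{\rm parent}\rangle\propto\exp\big(\tfrac12\,b^\dag Z\,b^\dag\big)|{\rm void}\rangle .
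\end{equation}
Whether this vector is normalizable will be settled in Sec.~IV.

\subsection{Truncated models}

Let $P_L$ be the spectral projector of $K$ on $[m,L]$. The truncated model is obtained by restricting $K$ and $P_LV_jP_L$ to the range of $P_L$. Let $Z_L$ be its kernel. We shall need that
\begin{equation}\label{strong}
Z_LP_L\to Z\quad\text{strongly as }L\to\infty .
\end{equation}

To see this, complete the truncated model with the decoupled potential $ve^{2Q\alpha}(1-P_L)$. The resulting coefficients satisfy Eq.~(\ref{hyp}), are uniformly bounded, and converge strongly to the $V_j$. Let $Z(\beta)$ be defined like $Z$, but by the condition $z_-(\beta)=0$. By the estimates above, $\|Z(\beta)-Z\|\le Ce^{-Q\beta}$. The constant depends only on $m$, $v$, the $q_j$ and bounds on the $\|V_j\|$, so this holds uniformly in $L$.

At fixed $\beta$, the Dyson series of Eq.~(\ref{zeta}) and the integrals (\ref{power}) converge strongly as $L\to\infty$, by dominated convergence. So do the blocks of the map from $z_\pm(\beta)$ to $(f,g)$. So does the inverse of its first block, because its norm never exceeds one. Hence the truncated kernels at fixed $\beta$ converge strongly to $Z(\beta)$, and Eq.~(\ref{strong}) follows by letting $\beta\to\infty$.

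\section{The wave function of the multiverse}

We can now state the main result. Let
\begin{equation}
T=\frac{Q}{2\pi}=\frac{3(1-w)}{4\pi},
\end{equation}
where $w$ is the lowest equation of state parameter present. Then the following holds.

\emph{(a) If $V_j\ge0$ for all $j$, as happens for flat or open universes with nonnegative energy densities, then}
\begin{equation}\label{main}
Z=e^{-K/4T}\,S\,e^{-K/4T},\quad S^T=S,\quad\|S\|\le1 .
\end{equation}

\emph{(b) If $n=1$ and the commutator $[K,V]$ is bounded, then $S$ is unitary.}

The commutator is bounded for every smooth $V$ on a compact $\mathcal M$, since $K$ is then a pseudodifferential operator of first order \cite{Seeley}. Statement (b) thus covers flat universes with any smooth positive potential on such a field space, with $T=3/2\pi$.

The idea is to follow the flux along a line ${\rm Im}\,\alpha=\theta$. A wave equation cannot in general be evolved in complex time, so in Secs.~III~A and III~B we take $K$ bounded. The truncation is removed afterwards.

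\subsection{Parent modes at complex scale factor}

For bounded $K$ every solution of Eq.~(\ref{eq}) is entire in $\alpha=x+i\theta$. Put $\tau=e^{Q\alpha}/Q$, $u=\tau^{1/2}\phi$, $W=V^{1/2}$ and
\begin{equation}
y_\pm=W^{1/2}u\mp iW^{-1/2}\partial_\tau u .
\end{equation}
Then Eq.~(\ref{eq}) takes the form
\begin{gather}
\partial_\tau y_\pm=\pm iWy_\pm\pm iE\,(y_++y_-),\label{y}\\
E=\tfrac12W^{-1/2}\Big[\frac{A}{Q^2\tau^2}+\frac1{4\tau^2}-V\Big]W^{-1/2}.\nonumber
\end{gather}
Here $\|E\|\to0$ as $|\tau|\to\infty$, uniformly for $0\le\arg\tau\le\pi$. Choose $\tau_0$ so that $\|E\|\le\sqrt v/3$ in the region $\mathcal D=\{{\rm Im}\,\tau\ge0,\ |\tau|\ge\tau_0\}$.

A relation $y_-=Y(\tau)y_+$ is preserved by Eq.~(\ref{y}) if
\begin{equation}\label{ric}
\partial_\tau Y+i(WY+YW)=-iF,\quad F=(1+Y)E(1+Y).
\end{equation}
The region $\mathcal D$ is invariant under upward translations, so we may consider in it the equation
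\begin{equation}
Y(\tau)=-\int_0^\infty ds\,e^{-sW}F(\tau+is)\,e^{-sW}.
\end{equation}
Take the functions which are continuous in $\mathcal D$, analytic inside, and satisfy $\sup\|Y\|\le\frac12$. Since $\|e^{-sW}\|\le e^{-s\sqrt v}$, the right-hand side maps this set into itself with Lipschitz constant at most $\frac12$. It therefore has a fixed point. An integration by parts shows that the fixed point solves Eq.~(\ref{ric}), and $\|Y\|\to0$ at infinity because $\|E\|$ does.

The solutions with $y_-=Yy_+$ are precisely the parent modes. Indeed, for real $\tau>0$,
\begin{equation}
\begin{gathered}
J=\tfrac Q2\big(|y_+|^2-|y_-|^2\big),\\
z_\pm=\sqrt{Q/2}\;y_\pm+o(|y_+|+|y_-|),
\end{gathered}
\end{equation}
the second relation because $\Omega/t\to W$ in norm. If $y_-=Yy_+$, conservation of $J$ bounds $y_+$, and so $z_-\to0$. Conversely, subtract from a parent mode the solution with $y_-=Yy_+$ which has the same $y_+(\tau_0)$. The difference is a parent mode, so it has $J\ge0$. It also has $J=-\frac Q2|y_-(\tau_0)|^2$, and hence it vanishes.

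It follows that a parent mode satisfies $y_-=Yy_+$ in the whole of $\mathcal D$. Along the ray $\tau=re^{iQ\theta}$, with $0<\theta<\pi/Q$, Eq.~(\ref{y}) then gives
\begin{equation}\label{decay}
\frac{d}{dr}|y_+|^2\le\big(-2\sqrt v\sin Q\theta+o(1)\big)|y_+|^2 .
\end{equation}
On these lines $\phi$ and $\dot\phi$ thus decay exponentially in $e^{Qx}$, and $J\to0$. On the limiting line $\theta=\pi/Q$ the variable $\tau$ is negative. There $J=-\frac Q2(|y_+|^2-|y_-|^2)$, which is negative at large $x$ for a nonzero parent mode.

\subsection{The flux identity}

By Eq.~(\ref{zeta}), the derivatives of $e^{\mp iK\alpha}\zeta_\pm$ are $O(e^{2q_1x})$ as $x\to-\infty$, uniformly for bounded $\theta$. Thus Eq.~(\ref{in}) holds on every horizontal line with the same $f$ and $g$. For a parent mode,
\begin{equation}\label{asym}
\zeta_+\simeq e^{iKx}h,\qquad\zeta_-\simeq e^{-iKx}S_\theta h,
\end{equation}
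where $h=e^{-\theta K}f$ is arbitrary and $S_\theta=e^{\theta K}Ze^{\theta K}$. Off the real axis the flux is not conserved, but obeys $\partial_xJ=-2\,{\rm Im}\langle\phi,U\phi\rangle$. Integrating up to $x_0$, we obtain
\begin{multline}\label{identity}
|h|^2-|S_\theta h|^2=J(x_0+i\theta)\\
+2\sum_{j=1}^n\sin(2q_j\theta)\int_{-\infty}^{x_0}\!dx\,e^{2q_jx}\langle\phi,V_j\phi\rangle .
\end{multline}

Let us choose $\theta=\pi/2Q=1/4T$, write $S$ for the corresponding $S_\theta$, and let $x_0\to\infty$. The boundary term vanishes by Eq.~(\ref{decay}). The dominant component drops out, and all the other sines are positive. Therefore, for bounded $K$,
\begin{equation}\label{three}
\begin{aligned}
S^\dag S&\le1&&\text{if }V_j\ge0\text{ for }j<n,\\
S^\dag S&=1&&\text{if }n=1,\\
S^\dag S&\ge1&&\text{if }V_j\le0\text{ for }j<n .
\end{aligned}
\end{equation}

Now let $K$ be unbounded, and let $S_L$ belong to the truncated model. Truncation preserves $V_j\ge0$, so $\|S_L\|\le1$. If $h$ and $h'$ lie in the range of some $P_{L'}$, Eq.~(\ref{strong}) gives
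\begin{equation}
\langle h',S_Lh\rangle\to\langle e^{K/4T}h',Ze^{K/4T}h\rangle .
\end{equation}
The right-hand side is thus bounded by $|h||h'|$ on a dense set, and it defines a contraction $S$ which satisfies Eq.~(\ref{main}). It is symmetric because $Z$ is. This proves (a). Let us also note that, for such $h$ and every fixed $L'$,
\begin{equation}\label{local}
P_{L'}S_Lh\to P_{L'}Sh\quad\text{in norm}.
\end{equation}

\subsection{Unitarity for an arbitrary potential}

For $n=1$ every $S_L$ is unitary. This does not yet imply (b), because flux could escape to ever higher frequencies as $L\to\infty$. We exclude this by an estimate which is uniform in $L$.

We work in a truncated model. There $\|[K,V]\|\le c$, with $c$ the norm of the untruncated commutator. On the line $\theta=\pi/2Q$, and now with $t=e^{Qx}$, the equation is $\ddot\phi=-A\phi$ with $A=K^2-t^2V$. Let
\begin{equation}
B=(K+\mu t)^{-1},\qquad\mu=\frac{3\|V\|+c/Q}{\sqrt v},
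\end{equation}
and define, for the parent mode (\ref{asym}),
\begin{align}
G&=\langle\dot\phi,B\dot\phi\rangle+{\rm Re}\langle\phi,BA\phi\rangle,\\
I&=2\,{\rm Im}\langle\phi,\ln(K+\mu t)\,\dot\phi\rangle .
\end{align}
Both vanish at $x=+\infty$ by Eq.~(\ref{decay}). At $x=-\infty$,
\begin{equation}\label{ends}
\begin{aligned}
G&=|h|^2+|S_Lh|^2=2|h|^2,\\
I&=\langle h,\ln K\,h\rangle-\langle S_Lh,\ln K\,S_Lh\rangle .
\end{aligned}
\end{equation}

The equation of motion gives
\begin{equation}
\dot G=\langle\dot\phi,\dot B\dot\phi\rangle+{\rm Re}\langle\dot\phi,[A,B]\phi\rangle+{\rm Re}\langle\phi,\partial_x(BA)\phi\rangle ,
\end{equation}
where $\dot B=-Q\mu tB^2$, $[A,B]=-t^2B[K,V]B$ and
\begin{equation}
\partial_x(BA)=-Q\mu tK^2B^2-Qt^2(1+KB)BV .
\end{equation}
In terms of $\chi=B\phi$ and $\eta=B\dot\phi$, this is
\begin{align}\label{Gdot}
-\dot G={}&Q\mu t\big(|\eta|^2+|K\chi|^2\big)+t^2\,{\rm Re}\langle\eta,[K,V]\chi\rangle\nonumber\\
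&+Qt^2\,{\rm Re}\langle(1+KB)\chi,V(K+\mu t)\chi\rangle .
\end{align}
The last scalar product equals
\begin{multline}
\mu t\langle\chi,V\chi\rangle+\langle\chi,VK\chi\rangle\\
+\langle\mu tBK\chi,V\chi\rangle+\langle KB\chi,VK\chi\rangle .
\end{multline}
Since $KB$ and $\mu tB$ have norm at most one, its real part is at least $\mu tv|\chi|^2-3\|V\||\chi||K\chi|$. Let us introduce
\begin{equation}
\mathcal E=|\eta|^2+|K\chi|^2+vt^2|\chi|^2 .
\end{equation}
Each of $t|\chi||K\chi|$ and $t|\chi||\eta|$ is at most $\mathcal E/2\sqrt v$. With our choice of $\mu$, Eq.~(\ref{Gdot}) yields
\begin{equation}
-\dot G\ge\Big(Q\mu-\frac{3Q\|V\|+c}{2\sqrt v}\Big)t\mathcal E=\frac{Q\mu}{2}\,t\mathcal E ,
\end{equation}
and therefore
\begin{equation}\label{mor}
\int_{-\infty}^\infty dx\;t\,\mathcal E\le\frac{4|h|^2}{Q\mu}.
\end{equation}

This integral controls the variation of $I$. We have
\begin{equation}
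\dot I=2Q\mu t\,{\rm Im}\langle\phi,\eta\rangle-it^2\langle\phi,[\ln(K+\mu t),V]\phi\rangle .
\end{equation}
The commutator can be written as
\begin{equation}
\int_0^\infty dy\,\frac1{K+\mu t+y}\,[K,V]\,\frac1{K+\mu t+y},
\end{equation}
so its norm is at most $c/\mu t$. Moreover $|\phi|\le|K\chi|+\mu t|\chi|\le\gamma\sqrt{\mathcal E}$, with $\gamma^2=1+\mu^2/v$. Hence
\begin{equation}
|\dot I|\le\big(2Q\mu\gamma+c\gamma^2/\mu\big)\,t\mathcal E .
\end{equation}
Combining this with Eqs.~(\ref{ends}) and (\ref{mor}), and using $|S_Lh|=|h|$, we find
\begin{equation}\label{log}
\Big\langle S_Lh,\ln\frac Km\,S_Lh\Big\rangle\le\Big\langle h,\ln\frac Km\,h\Big\rangle+C|h|^2\equiv C_h ,
\end{equation}
with $C$ independent of $L$.

Fix $h$ of bounded frequency. Equation (\ref{log}) implies, for $L'>m$,
\begin{equation}
|P_{L'}S_Lh|^2\ge|h|^2-\frac{C_h}{\ln(L'/m)} .
\end{equation}
Letting first $L\to\infty$, with Eq.~(\ref{local}), and then $L'\to\infty$, we obtain $|Sh|\ge|h|$. Together with (a) this gives $S^\dag S=1$. Since $S$ is symmetric, the complex conjugate of this relation is $SS^\dag=1$. This proves (b).

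\section{The density matrix}

\subsection{The parent number representation}

Let $\mathcal M$ now be compact and $V_j\ge0$. Let $k_1\le k_2\le\dots$ be the eigenvalues of $K$. They grow like a positive power of their index, so $e^{-K/4T}$ has finite trace and, by Eq.~(\ref{main}), $Z$ is of trace class. Being symmetric, it can be written as $Z=\sum_i\sigma_ie_ie_i^T$, with an orthonormal basis $e_i$ and singular values $1>\sigma_1\ge\sigma_2\ge\dots$. In that basis the parent annihilation operators are $c_i=(b_i-\sigma_ib_i^\dag)/\sqrt{1-\sigma_i^2}$, and
\begin{equation}\label{void}
|{\rm void}\rangle=\prod_i(1-\sigma_i^2)^{1/4}e^{-\frac12\sigma_ic_i^{\dag2}}|0,{\rm parent}\rangle .
\end{equation}
The product converges because $\sum\sigma_i^2<\infty$. The baby and parent representations are thus unitarily equivalent, and the multiverse has a normalizable state for every matter content of this class.

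Two classical inequalities \cite{Horn,Weyl} make this quantitative. First, the singular values of compact operators satisfy $\prod_{i\le r}\sigma_i(O_1O_2)\le\prod_{i\le r}\sigma_i(O_1)\sigma_i(O_2)$. Multiplication by a contraction does not increase singular values, so Eq.~(\ref{main}) gives
\begin{equation}\label{prod}
\prod_{i\le r}\sigma_i^2\le\prod_{i\le r}e^{-k_i/T},\qquad r=1,2,\dots
\end{equation}
Secondly, such inequalities between nonincreasing sequences imply
\begin{equation}\label{maj}
\sum_i\mathcal F(\sigma_i^2)\le\sum_i\mathcal F(e^{-k_i/T})
\end{equation}
for every continuous, nondecreasing $\mathcal F$ on $[0,1)$ such that $\mathcal F(0)=0$ and $\mathcal F(e^{-s})$ is convex in $s$.

The functions $y/(1-y)$ and $-\ln(1-y)$ qualify, being power series with positive coefficients. The mean number of parent universes in the void, and the probability $P_0$ that there is none, therefore satisfy
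\begin{gather}
N=\sum_i\frac{\sigma_i^2}{1-\sigma_i^2}\le N_P(T)\equiv\sum_i\frac1{e^{k_i/T}-1},\label{N}\\
P_0\ge\prod_i\big(1-e^{-k_i/T}\big)^{1/2}>0 .
\end{gather}

When the field $\phi$ is complex, or when $m$ stands for a momentum which takes both signs, there are two species and the members of a pair are distinguishable. Each factor in Eq.~(\ref{void}) is replaced by a two-mode squeezed state with the same $\sigma_i$. Tracing out one species leaves
\begin{equation}
\rho=\bigotimes_i\,(1-\sigma_i^2)\sum_{N_i}\sigma_i^{2N_i}|N_i\rangle\langle N_i| .
\end{equation}
Its entropy is $\sum_i\mathcal F(\sigma_i^2)$ with $\mathcal F(e^{-s})=s/(e^s-1)-\ln(1-e^{-s})$. The derivative of this expression, $-s/[4\sinh^2(s/2)]$, is negative and increasing. Hence the entanglement entropy obeys
\begin{equation}\label{ent}
-{\rm Tr}\,\rho\ln\rho\le\sum_i\Big[\frac{k_i/T}{e^{k_i/T}-1}-\ln\big(1-e^{-k_i/T}\big)\Big].
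\end{equation}

All these bounds are attained by a single fluid in a flat universe, for then $S$ is unitary and commutes with $K$. Thus, \emph{among flat or open universes whose components all have $w_i\ge w$, the largest number of universes and the largest entanglement are the Planck values at $T=3(1-w)/4\pi$}. Curvature counts here as $w=-\frac13$ and a potential as $w=-1$. In particular, $N>N_P(1/\pi)$ requires an accelerating component, $w<-\frac13$, and $N>N_P(3/2\pi)$ requires phantom energy.

The effect of mode coupling can also be isolated. Take a real eigenbasis of $K$ and put $\epsilon_i=e^{-k_i/2T}$. Equation (\ref{maj}) with $\mathcal F=y^2/(1-y)$ gives $N_P-N\ge\sum_i\epsilon_i^2-{\rm Tr}\,Z^\dag Z$, that is,
\begin{multline}\label{deficit}
N_P(T)-N\ge\sum_i\epsilon_i^2\Big(1-\sum_j|S_{ij}|^2\Big)\\
+\frac12\sum_{i,j}|S_{ij}|^2(\epsilon_i-\epsilon_j)^2 .
\end{multline}
Equality in Eq.~(\ref{N}) therefore holds if and only if $S$ is unitary and commutes with $K$. Any mixing of different frequencies lowers the number of universes.

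\subsection{The baby number representation}

In the state (\ref{state}), the probability of finding just one pair of baby universes, in the eigenmodes $i\ne j$ of $K$, is $P_0|Z_{ij}|^2$. For $i=j$ it is $P_0|Z_{ii}|^2/2$. For flat universes driven by a smooth positive potential, statement (b) gives the sum rule
\begin{equation}\label{sum}
\sum_j|Z_{ij}|^2\,e^{\pi(k_i+k_j)/3}=1\qquad\text{for every }i .
\end{equation}
The potential decides how the partner of a universe is distributed among the modes, but it cannot change this weighted sum.

The mixing is already visible in first order perturbation theory, which we use only as an illustration. Take a truncated model with $V=V_0+\delta V$ and $V_0$ constant. Integrating the derivative of the Wronskian (\ref{wr}) of a perturbed and an unperturbed mode along $\theta=\pi/2Q$ gives $\delta S_{ij}=-i\,\delta V_{ij}\int dx\,t^2\phi_i\phi_j$. Here, up to a phase,
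\begin{equation}
\phi_i=\sqrt{\frac{2\sinh\pi\nu_i}{\pi Q}}\;{\rm K}_{i\nu_i}\Big(\frac{\sqrt{V_0}\,t}{Q}\Big),\qquad\nu_i=\frac{k_i}Q ,
\end{equation}
with ${\rm K}_{i\nu}$ the Macdonald function. The standard integral of $z\,{\rm K}_{i\nu_i}(z){\rm K}_{i\nu_j}(z)$ then yields
\begin{equation}
|\delta S_{ij}|=\frac{\pi|\delta V_{ij}|}{2V_0}\,
\frac{(\nu_i^2-\nu_j^2)\sqrt{\sinh\pi\nu_i\sinh\pi\nu_j}}{\cosh\pi\nu_i-\cosh\pi\nu_j},
\end{equation}
which is nonzero whenever $\delta V_{ij}$ is.

If instead all the $V_j$ are constants, each frequency $k>0$ is a one-dimensional problem, with occupation number $N_k=|Z_k|^2/(1-|Z_k|^2)$. Equation (\ref{identity}) applies to it directly, for any $\mathcal M$ and also for $m=0$. For a mixture with $n\ge2$ and all $V_j>0$ we obtain
\begin{equation}\label{sandwich}
\frac1{e^{2\pi k/q_1}-1}<N_k<\frac1{e^{2\pi k/Q}-1},
\end{equation}
where the lower bound requires $Q\le2q_1$. The upper bound is the first line of Eq.~(\ref{three}), strict because the integrals are positive. For the lower bound take $\theta=\pi/2q_1\le\pi/Q$, so that no sine in Eq.~(\ref{identity}) is positive. If $Q<2q_1$, the last sine is negative and $J\to0$. If $Q=2q_1$, then $J<0$ at large $x_0$. In both cases $|S_\theta|>1$.

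The condition $Q\le2q_1$ includes dust with a cosmological constant. For a cosmological constant with curvature, Eqs.~(\ref{sandwich}) and (\ref{identity}) give
\begin{equation}\label{order}
\frac1{e^{\pi k}-1}<N_k^{\rm open}<\frac1{e^{2\pi k/3}-1}<N_k^{\rm closed}
\end{equation}
for all $k>0$ and all $\Lambda>0$. The third member is the flat value.

\subsection{The Lewis representation}

Let us finally return to the model of Ref.~\cite{RG}. It has no scalar field and a different ordering,
\begin{equation}
\phi''+\omega^2\phi=0,\qquad\omega^2=\sum_jV_j\,a^{2q_j-2},
\end{equation}
where a prime denotes $d/da$. We allow any mixture with $V_j>0$ and $q_j>\frac12$. The function $a^{-1/2}\phi$ satisfies Eq.~(\ref{eq}) with $K^2$ replaced by $-\frac14$. There is now no baby vacuum, but Sec.~III~A did not use the sign of $K^2$ and still applies.

Let $\phi_+$ be the parent mode, normalized by ${\rm Im}\,\bar\phi_+\phi_+'=1$. Then $R=|\phi_+|$ solves $R''+\omega^2R=R^{-3}$ and defines a Lewis invariant. For one fluid $\phi_+$ is $\sqrt a$ times a Hankel function, and this is the invariant of Ref.~\cite{RG}. Its $N$th eigenstate has $(\Delta\phi)^2=(N+\frac12)R^2$ and $(\Delta p_\phi)^2=(N+\frac12)(R'^2+R^{-2})$ \cite{Lewis}. At $a=0$, therefore,
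\begin{equation}\label{unc}
\Delta\phi\,\Delta p_\phi=\frac{N+\frac12}{\sin\delta},\qquad\pi-\delta=\arg(\bar\phi_+\phi_+')\big|_{a=0},
\end{equation}
with $0<\delta<\pi$. The factor $1/\sin\delta$ measures the squeezing without reference to any auxiliary frequency.

As $\omega^2$ is integrable at the origin, $\phi_+$ and $\phi_+'$ have the same limits along all rays $a=re^{i\theta}$. The flux on such a ray is $2\,{\rm Im}(e^{i\theta}\bar\phi_+\phi_+')$. Hence Eq.~(\ref{identity}) holds with its left-hand side replaced by $2\sin(\delta-\theta)/\sin\delta$. The two values of $\theta$ used above lie in $(0,\pi)$, and they give
\begin{equation}\label{delta}
\frac{\pi}{2Q}\le\delta\le\frac{\pi}{2q_1},
\end{equation}
the second inequality for $Q\le2q_1$. Every mixture with $-\frac13\le w_i\le\frac13$ thus has $1/\sin\delta\le\sqrt2$. Every mixture with $-1\le w_i<-\frac13$ has $\sqrt2<1/\sin\delta\le2$. The two classes are separated by a sharp threshold, whatever the abundances.

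\section{Comparison with previous works}

In Ref.~\cite{RG} the explicit state belongs to a single fluid, and its authors point out that the amount of squeezing depends on the representation. Equation (\ref{delta}) extends their link between squeezing and acceleration to mixtures, and Eqs.~(\ref{main}) and (\ref{N}) carry it to the wave equation they proposed to study. Fixing the invariant by its behavior for large universes is not new; see, e.g., Ref.~\cite{RP17}. Later studies of inter-universal entanglement \cite{cyclic,Barroso} compute, for particular models, an entropy relative to the instantaneous diagonal representation. Equation (\ref{ent}) concerns instead the two asymptotic representations, and holds for the whole class.

The Planck spectra of Hosoya and Morikawa \cite{HM}, Zhuk \cite{Zhuk} and Kim \cite{Kim1} are the case in which $S$ is a diagonal phase. Campanelli \cite{Campanelli} obtained, for open universes, the WKB estimates $e^{-\pi k}$ and $e^{-2\pi k/3}$ in two ranges of $k$. Equation (\ref{order}) shows that the corresponding Planck laws are strict bounds at every $k$. For closed universes our inequality holds for all parameters, but it does not capture the exponential enhancement at small $\Lambda$ found in Refs.~\cite{Rubakov,IC,Campanelli}. For nonseparable models, Higuchi and Wald \cite{HW} discussed the positive frequency splitting at $a\to0$, and Kim \cite{Kim2} formulated the coupled oscillators of the quadratic potential, which lies outside our hypotheses. We know of no earlier counterpart of Eqs.~(\ref{main}), (\ref{N}) or (\ref{sum}) for a field-dependent potential.

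The method has antecedents as well. For a homogeneous, exponentially growing mass, thermal pair creation has been traced to periodicity in imaginary time \cite{MSY}, and the pair amplitude has been related to a continued Liouville reflection amplitude \cite{GutS}. Statement (b) establishes such a relation for an arbitrary smooth, positive spatial profile. Equation (\ref{identity}) is an operator form of the Green transform of complex oscillation theory \cite{Hille}. The decoupling in Secs.~II~B and III~A is of a standard type \cite{Wasow}, and Eq.~(\ref{mor}) is a multiplier estimate in the spirit of Morawetz \cite{Morawetz}. General bounds on the Bogoliubov coefficients of one oscillator are given in Ref.~\cite{BV}. They involve integrals of the frequency profile, whereas ours depend only on $K$ and on the extreme exponents.

\section{Conclusions and further comments}

We have constructed the state of a multiverse of flat or open universes with fluids and self-interacting scalar fields. Its squeezing kernel is a contraction placed between two Boltzmann factors, whose temperature is set by the lowest equation of state parameter. On a compact field space the state is normalizable, and a single fluid maximizes both the number of universes and their entanglement. For flat universes driven by a smooth positive potential the contraction is unitary, and the Planck spectrum of a constant potential generalizes to the sum rule (\ref{sum}).

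Several cases remain open. The bound $\|S\|\le1$ does not involve the size of the potential, which suggests that it extends to unbounded potentials, but the construction of Sec.~II would have to be redone for them. The same applies to $m=0$ with coupled modes. For closed universes with a field-dependent potential we have shown that $S^\dag S\ge1$ in every truncation, but not that this inequality survives when the truncation is removed.

\end{document}
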